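\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\dyn}{{\text{\rm dyn}}}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}

\begin{document}

\title[Rational 6-cycles]{A simpler proof of Stoll's theorem \\ on rational 6-cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Stoll proved that $x \mapsto x^2 + c$ has no rational cycle of length~6,
  assuming the functional equation and the weak Birch and Swinnerton-Dyer
  conjecture for the Jacobian of a certain curve of genus~4. We give a proof
  of this theorem that can be checked by hand. The numerical evaluation of
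  the $L$-series, which used 183997 coefficients, is replaced by an inequality
  involving only the prime powers up to~9.
\end{abstract}

\maketitle


\section{Introduction}

The purpose of this note is to simplify the proof of Stoll's
theorem~\cite{Stoll} that no rational number has exact period~6 under a map
$x \mapsto x^2 + c$ with $c \in \Q$. The theorem is conditional. Its
hypotheses concern the Jacobian~$J$ of the curve $X_0^{\dyn}(6)$ that
classifies 6-cycles. If $N$ is the conductor of~$J$, they are that
\begin{equation} \label{FE}
  \Lambda(s) = N^{s/2} (2\pi)^{-4s}\, \Gamma(s)^4 L(J,s)
  \quad\text{is entire, with}\quad \Lambda(2-s) = \pm\Lambda(s) \,,
\end{equation}
and that $\rank J(\Q) = \ord_{s=1} L(J,s)$. As is customary, we understand
the standard conjecture~\eqref{FE} to include that $\Lambda$ has finite order.
This is implicit in~\cite{Stoll} too, since the contour shift behind the
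algorithm~\cite{Dokchitser} used there relies on it.

Cycles of lengths 4 and~5 were excluded by Morton~\cite{Morton4} and by Flynn,
Poonen and Schaefer~\cite{FPS}, respectively. The latter authors also found
the known Galois-stable 6-cycles and conjectured that rational cycles have
length at most~3. For length~6, the argument of~\cite{Stoll} is to our
knowledge the only one available; see~\cite{Panraksa} for a recent account.

Our proof has the same outline as Stoll's: the rank of~$J(\Q)$ is at most~3,
and Chabauty's method at~5 then determines the rational points on the curve.
We owe to~\cite{Stoll} this outline, the equation of the curve and the
knowledge of its bad fibers, but we assume no result of that paper.
The steps change as follows.
\begin{itemize}
  \item In Section~\ref{Smodel}, the equation comes from a $3 \times 3$
        determinant. In~\cite{Stoll} it comes from a resultant with a
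        polynomial of degree~54, followed by a desingularization.
  \item In Section~\ref{Spoints}, we write down three rational divisors, each
        supported in a single 5-adic residue class. One small table of
        integrals proves that they are independent and gives the differential
        that kills them. This removes all computations with Picard groups,
        torsion and lattice reduction.
  \item The main simplification is in Section~\ref{Srank}. Stoll shows that
        $L'''(J,1) \neq 0$ using 183997 coefficients, which took about a day
        of machine time. We bound the order of vanishing by the explicit
        formula, using the fiber at~2 and the points over $\F_3$, $\F_5$,
        $\F_7$ and~$\F_9$. Neither the Riemann Hypothesis nor the sign
        in~\eqref{FE} is needed.
\end{itemize}
The longest calculation that remains is the resultant of two polynomials in
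one variable, of degrees 7 and~8.

Bounding ranks by the explicit formula is an idea of Mestre~\cite{Mestre};
it is usually applied under the Riemann Hypothesis, as in~\cite{Bober}.
The device that avoids this hypothesis comes from the discriminant bounds
of Odlyzko and Poitou~\cite{Poitou}, and Mestre used it for conductors.


\section{The Model} \label{Smodel}

Let $Y_1^{\dyn}(6)$ be the closure in the affine plane of the set of pairs
$(x,c)$ such that $x$ has exact period~6. It is a smooth and geometrically
irreducible curve. The quotient of its smooth projective model by
$(x,c) \mapsto (x^2+c,c)$ is $X_0^{\dyn}(6)$, which has genus~4. These facts are
due to Bousch and Morton; see \cite[\S~2 and Table~1]{FPS}.

Let $(x_i)_{i \in \Z/6\Z}$ be a cycle of exact length~6, and put
$s_i = x_i + x_{i+3}$ and $d_i = x_i - x_{i+3} \neq 0$. (Sums of two points of
a cycle are familiar coordinates; compare~\cite{Kosunen}.) Then
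\begin{equation} \label{sd}
  d_{i+1} = s_i d_i \quad\text{and}\quad d_i^2 = 2 s_{i+1} - s_i^2 - 4c \,.
\end{equation}
From $d_3 = -d_0$ we get $s_0 s_1 s_2 = -1$. So $s_0, s_1, s_2$ are the roots of
\begin{equation} \label{cubic}
  X^3 - t X^2 + e X + 1 \,, \qquad\text{where}\quad
  t = \sum s_i \,, \quad e = \sum s_i s_{i+1} \,;
\end{equation}
here and below the sums are over $i \in \Z/3\Z$. We note that
\begin{equation} \label{notunits}
  s_i^2 \neq 1 \quad\text{for some~$i$.}
\end{equation}
Otherwise \eqref{sd} shows that the $d_i^2$ are all equal, and hence that the
$s_i$ are all equal. Then $s_i = -1$ and $d_2 = d_0$, so that $x_2 = x_0$.

Let $C \subset \BP^1 \times \BP^1$ be Stoll's curve
$G(u,w) = g_3 w^3 + g_2 w^2 + g_1 w + g_0 = 0$, where
\[ g_3 = u^3 - u, \quad g_2 = u^3 - 5u^2 + 2u + 1, \quad
   g_1 = -u^2 + 7u - 2, \quad g_0 = -u^2 - 3 .
\]
Its points with $w = \infty$ have $u \in \{0, \pm 1\}$, and those with
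$u = \infty$ have $w \in \{0, -1\}$. By inspection, these points are smooth in
every characteristic. We first find the bad primes, and then identify the curve.

\begin{Lemma} \label{Lodd}
  The curve $C$ is smooth modulo every odd prime other than the prime
  $p_0 = 8029187$. Modulo~$p_0$ it is smooth apart from at most one node.
\end{Lemma}

\begin{proof}
Let $\Sigma$ be the affine scheme $G = G_u = G_w = 0$ over~$\Z[\frac12]$.
On~$\Sigma$, both $uw - 1$ and~$w$ are invertible, because $G(u,1/u) = -u^2$,
$G_u(u,0) = -2u$ and $G_w(0,0) = -2$. Put
\begin{align*}
  E &= (2u^2 - 4) w^2 + (u^2 - 8u + 6) w + 6 \,, & G^* &= 3G - w G_w \,, \\
  A_1 &= u^3 + 4u^2 + 3u + 1 \,, & B_1 &= 5u^3 - u^2 - 38u + 14 \,, \\
  A_2 &= u^4 + u^3 - 4u^2 + 2u - 5 \,, & B_2 &= u^4 - 8u^3 + 5u^2 + 4u + 10 \,.
\end{align*}
The identities
\begin{align*}
  (uw - 1) E &= 2G - u G_u + w G_w \,, \\
  w (2 A_1 w + B_1) &= 6 G_w - 2 G^* - (7u + 1) E \,, \\
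  w (2 A_2 w + B_2) &= 2 G^* + (u^2 + 3) E
\end{align*}
show that $E$ and both $2 A_j w + B_j$ vanish on~$\Sigma$. Eliminating~$w$,
we see that the same holds for
\begin{align*}
  f &= A_2 B_1 - A_1 B_2 \\
    &= 4u^7 + 8u^6 - 35u^5 - 11u^4 + 106u^3 - 184u^2 + 184u - 80 \,, \\
  h &= (u^2 - 2) B_1^2 - (u^2 - 8u + 6) A_1 B_1 + 12 A_1^2 \\
    &= 20u^8 + 11u^7 - 268u^6 + 138u^5 + 1571u^4 \\
    &\qquad{} - 844u^3 - 2060u^2 + 2288u - 464 \,.
\end{align*}
The order of the ring $R = \Z[\frac12][u]/(f,h)$ is the odd part of
\[ \Res(f,h) = 2^{26} \cdot 3^{10} \cdot 35671^2 \cdot p_0 \,, \]
so there are three primes to consider. Note that a common root~$u_0$ of $A_1$
and~$B_1$ modulo an odd prime~$p$ contributes at least~$p^2$ to this order,
since $f \in (p, u-u_0)$ and $h \in (p, u-u_0)^2$.

Modulo~3, the gcd of $f$ and~$h$ is $u^5 - u^3 - 1$. The discriminant of~$G$ with
respect to~$w$ is congruent to $-(u^3 + u^2 + 1)$ modulo this quintic, and is
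therefore coprime to it. So $\Sigma$ has no point in characteristic~3.

Modulo~35671, $u_0 = 11442$ is a common root of $A_1$ and~$B_1$, so it is the
only common root of $f$ and~$h$. But at~$u_0$ the polynomials
$2 A_2 w + B_2 = 11408 w + 1198$ and $E = 13584 w^2 - 13394 w + 6$ have no common
root. Again $\Sigma$ has no point.

Finally, suppose that $\Sigma$ is nonempty modulo~$p_0$. Since
$R/p_0 R = \F_{p_0}$, the function~$u$ is a constant on this fiber.
We have $A_1(u) \neq 0$, as otherwise $B_1(u) = 0$ too and $p_0^2$ would divide
the resultant. So $w$ is also a constant, and the fiber is a single reduced
point. This says that the singularity is a node.
\end{proof}

In particular, $C/\Q$ is smooth of bidegree~$(3,3)$, hence of genus~4.

\begin{Lemma} \label{Lmodel}
  There is an isomorphism $X_0^{\dyn}(6) \cong C$ over~$\Q$ under which
  \begin{equation} \label{te}
    t = \frac{2}{u} - 1 \quad\text{and}\quad
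    e = 1 - u(w + 1) + \frac{w - 1}{u} \,.
  \end{equation}
\end{Lemma}

\begin{proof}
By~\eqref{sd}, the relation $d_{i+1}^2 = s_i^2 d_i^2$ reads
\[ \rho_i := 4c (s_i^2 - 1) + s_i^4 - 2 s_i^2 s_{i+1} - s_{i+1}^2 + 2 s_{i+2}
           = 0 \,.
\]
Using $s_0 s_1 s_2 = -1$, we expand $\sum \rho_i$, $\sum \rho_i/s_i$ and
$\sum (t - s_i) \rho_i$. The results are the three entries of
\[ \begin{pmatrix}
     t^2 - 2e - 3 & -2 & t^4 - t^2 - 2t + (2 - 4t^2) e + 2e^2 \\
     t + e & t + 2 & t^3 - t - 9 - (5t + 2) e - e^2 \\
     te - 2t + 3 & -1 & \kappa
   \end{pmatrix}
   \begin{pmatrix} 4c \\ \sum s_i^2 s_{i+1} \\ 1 \end{pmatrix} ,
\]
where $\kappa = -t^3 + 3t^2 - 2t + 3 + (t^3 + 3t - 7) e - (3t + 2) e^2$.
Hence the determinant
\begin{align*}
  H(t,e) &= 4(t+1)^2 e^3 - (t+1)(t^3 + t^2 - 9t - 25) e^2 \\
         &\qquad{} - (6t^4 + 14t^3 + 6t^2 - 46t - 60) e \\
         &\qquad{} + t^6 + 2t^5 + t^4 - 12t^3 - 17t^2 - 6t + 63
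\end{align*}
vanishes. We record that
\begin{equation} \label{Hspecial}
  \begin{gathered}
    H(1,e) = 16(e+1)^2(e+2) \,, \qquad H(-1,e) = 16(e+4) \,, \\
    H(-3,e) = 16(e-3)^2(e+4) \,.
  \end{gathered}
\end{equation}

The functions $t$ and~$e$ descend to~$X_0^{\dyn}(6)$. If $t$ were constant, then
$H = 0$ would make $e$ constant. The $s_i$ would then be constant
by~\eqref{cubic}, and so would~$c$, by \eqref{notunits} and $\rho_i = 0$.
This is absurd. We can therefore solve~\eqref{te} for functions $u$ and~$w$
on~$X_0^{\dyn}(6)$, with $u$ nonconstant. Substitution gives
\[ u^6 H(t,e) = -16 (u^2 - 1)^2\, G(u,w) \,. \]
Thus $(u,w)$ is a nonconstant map to~$C$. Both curves have genus~4, so it is an
isomorphism by the Riemann-Hurwitz formula.
\end{proof}

We can now collect what we need to know about the $L$-series. Write
\[ -\frac{L'(J,s)}{L(J,s)} = \sum_{q = p^m} \frac{b_q \log p}{q^s} \,, \]
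so that $b_q = q + 1 - \#C(\F_q)$ when $p$ is a prime of good reduction.

\begin{Lemma} \label{Ldata}
  The conductor $N$ divides~$4 p_0$, and the first values of~$b_q$ are
  \[ \begin{array}{|c|ccccccc|} \hline
       q   &  2 &  3 &  4 &  5 &  7 & 8 &  9 \\\hline
       b_q & -4 & -5 & -4 & -3 & -7 & 8 & -5 \\\hline
     \end{array}
  \]
\end{Lemma}

\begin{proof}
We use the following standard facts about a semistable model at a prime
(see \cite[Exp.~IX]{SGA7} and \cite[\S~9.2]{BLR}). The conductor exponent is the
first Betti number of the dual graph of the special fiber. The reciprocal roots
of the Euler factor are the eigenvalues of Frobenius on~$H^1$ of this graph and
on~$H^1$ of the normalization of the fiber. By Lemma~\ref{Lodd}, the odd part
of~$N$ therefore divides~$p_0$.

In characteristic~2 we have
\[ G_w = u(u+1)\bigl((u+1) w^2 + 1\bigr) \,, \quad
   G - w G_w = (u^3 + u^2 + 1) w^2 + (u+1)^2 \,.
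\]
The only common zeros are $(1,0)$ and~$(0,1)$. The first is a node with tangent
cone $w^2 + w(u+1) + (u+1)^2$, so Frobenius swaps its branches. At the second,
put $\eta = 1 + u + w$ and give $2$, $u$, $\eta$ the weights $1$, $1$,~$2$.
Over~$\Z_2$,
\[ G = \eta^2 - (u^2 + 2u + 4) \eta - u^2 (u+2)^2
        + (\text{terms of weight} \ge 5) \,.
\]
We perform one blow-up with these weights. In the chart $u = 2U$, $\eta = 4V$,
the exceptional curve is
\[ Z' : V^2 + (U^2 + U + 1) V = U^2 (U+1)^2 \,, \]
which is smooth of genus~1 and has four $\F_2$-points. In the other chart,
$2 = uS$ and $\eta = u^2 W$, the equation $G/u^4 = 0$ becomes $W^2 + W + 1 = 0$
at $u = S = 0$. So the model is \'etale over $uS = 2$ there, and $Z'$ meets the
strict transform~$Z$ of the old fiber in two conjugate nodes.

The model is now semistable. The smooth $\F_2$-points of~$Z$ are the four points
with $u = \infty$ or $w = \infty$. A geometric component of the old fiber through
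one of them is Frobenius-stable, so at each singular point it contains both
branches or neither. As that fiber is connected, $Z$ is geometrically
irreducible. The dual graph thus has two independent loops, and Frobenius
reverses both. Hence the conductor exponent is~2, and the normalization of~$Z$ has
genus $4 - 1 - 2 = 1$. Like~$Z'$, it has four $\F_2$-points. The Euler factor is
therefore $(1 + T + 2T^2)^2 (1 + T)^2$, which gives $b_2$, $b_4$ and~$b_8$.

For odd~$q$, the fibers $u = 0, 1, \infty$ contain $3 + 2 + 2$ points
of~$C(\F_q)$. Running through the other values of~$u$, we find the following
further points, where $i^2 = -1$.
\[ \begin{array}{|c|l|} \hline
     q = 3 & (-1,\infty),\ (-1,1) \\
     q = 5 & (-1,\infty),\ (2,1) \\
     q = 7 & (-1,\infty),\ (-1,1),\ (\pm 2,0),\ (2,\pm 1),\ (\pm 3,3) \\
     q = 9 & (-1,\infty),\ (-1,1),\ (\pm i,1),\ (1 \pm i, 1 \mp i),\
             (-1 \pm i, \pm i) \\\hline
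   \end{array}
\]
So $\#C(\F_q) = 9, 9, 15, 15$ for $q = 3, 5, 7, 9$.
\end{proof}


\section{Rational Points} \label{Spoints}

We number the ten known rational points of~$C$ as in~\cite{Stoll}.
\[ \begin{array}{|c|cccccccccc|} \hline
       & P_0 & P_1 & P_2 & P_3 & P_4 & P_5 & P_6 & P_7 & P_8 & P_9 \\\hline
     u & 0 & 0 & 0 & \infty & 1 & 2 & 1 & \infty & -1 & -4/5 \\
     w & \infty & -1 & 3 & 0 & 2 & 1 & \infty & -1 & \infty & -1 \\\hline
   \end{array}
\]

\begin{Lemma} \label{Lten}
  None of these points comes from a rational cycle of exact length~6.
\end{Lemma}

\begin{proof}
Such a cycle has finite rational values of $t$ and~$e$. By~\eqref{te}, this
excludes $P_0, \dots, P_3$. At~$P_5$ we have $(t,e) = (0,-3)$. At $P_4$, $P_6$,
$P_7$ and~$P_8$ we have $t \in \{1,-1,-3\}$, so $e \in \Z$ by~\eqref{Hspecial}.
In these five cases a rational root of~\eqref{cubic} must be~$\pm 1$,
contrary to~\eqref{notunits}.

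At~$P_9$ we have $(t,e) = (-\frac72, \frac72)$, so the $s_i$ are $-1$, $-2$,
$-\frac12$ in some order; say $s_0 = -1$. Then $d_1^2 = d_0^2$, which
by~\eqref{sd} forces $s_1 = -2$ and $s_2 = -\frac12$. Using \eqref{sd} again, we
get $3 d_1^2 = d_2^2 - d_1^2 = \frac{11}{4}$, so $d_1$ is irrational.
\end{proof}

We now apply the method of Chabauty and Coleman at the prime~5;
see~\cite{McCallumPoonen}. The regular differentials on $C$ over~$\Z_5$ have the
basis $\omega_0$, $u\omega_0$, $w\omega_0$, $uw\omega_0$, where
$\omega_0 = du/G_w = -dw/G_u$. Each regular differential~$\omega$ gives a
homomorphism $J(\Q_5) \to \Q_5$, $D \mapsto \int_D \omega$. Within a residue
class, this is computed by integrating a power series term by term.

\begin{Lemma} \label{Ldiff}
  There are three independent elements of~$J(\Q)$ that are killed by a
  differential
  \[ \omega = \bigl(w + 5(\alpha + \beta u + \delta uw)\bigr)\, \omega_0
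     \qquad\text{with $\alpha, \delta \in \Z_5$ and $\beta \in \Z_5^\times$.}
  \]
\end{Lemma}

\begin{proof}
We intersect $C$ with the curves $(u+1)(w+1) = 6$ and $(u-1)(w+1) = 2$:
\begin{align*}
  (u+1)^2\, G\bigl(u, \tfrac{5-u}{u+1}\bigr) &= (u-1)(u-2)(u^2 - 23u + 6) \,, \\
  (u-1)^2\, G\bigl(u, \tfrac{3-u}{u-1}\bigr) &= -(u-2)(3u^3 - 8u^2 + 11u + 6) \,.
\end{align*}
The last factors define rational effective divisors $Q_2$ and~$Q_3$ of degrees 2
and~3. Modulo~5 these factors are $(u+1)^2$ and $3(u-2)^3$. So each of
\[ D_1 = P_9 - P_7 \,, \qquad D_2 = Q_2 - 2 P_8 \,, \qquad D_3 = Q_3 - 3 P_5 \]
has the form $\sum_j (R_j - P)$, with all $R_j$ in the residue class of~$P$.

As local parameters at $P = P_7$, $P_8$, $P_5$ we take $\tau = 1/u$, $u+1$, $u-2$;
they remain local parameters modulo~5. Then
$\prod_j \bigl(1 - \tau(R_j) X\bigr) = 1 + 5Y$, where respectively
\[ Y = \tfrac14 X \,, \qquad Y = -5X + 6X^2 \,, \qquad
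   Y = \tfrac13 (2X + 3X^2 + 4X^3) \,.
\]
For a differential $\sum a_n \tau^n \,d\tau$ with $a_n \in \Z_5$, let
$\langle \cdot \rangle$ be the linear form with $\langle X^{n} \rangle = a_{n-1}$.
The integral of this differential over $\sum_j (R_j - P)$ is
\begin{equation} \label{tiny}
  \sum_{n \ge 1} \frac{a_{n-1}}{n} \sum_j \tau(R_j)^n
    = \bigl\langle -\log(1 + 5Y) \bigr\rangle
    \equiv -5 \langle Y \rangle + 75 \langle Y^2 \rangle \bmod 125 \,.
\end{equation}

Solving $G = 0$ in power series, we find $w = -1 + O(\tau)$ and
$w\omega_0/d\tau = \tau + O(\tau^2)$ at~$P_7$. At the other two points we find
the following.
\[ \begin{array}{|c|c|l|l|} \hline
     & & \text{modulo } 5 & \text{modulo } 25 \\\hline
     P_8 & 1/w & \tau + \tau^2 + O(\tau^3) & 11\tau + O(\tau^2) \\
         & w\omega_0/d\tau & 3 + 2\tau^2 + \tau^3 + O(\tau^4)
                           & 18 + 5\tau + O(\tau^2) \\\hline
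     P_5 & w & 1 + 3\tau + 2\tau^2 + 3\tau^3 + \tau^4 + O(\tau^6)
             & 1 + 8\tau + 2\tau^2 + O(\tau^3) \\
         & w\omega_0/d\tau
             & 3 + 4\tau + 3\tau^2 + \tau^3 + \tau^4 + \tau^5 + O(\tau^6)
             & -2 + 9\tau + 8\tau^2 + O(\tau^3) \\\hline
   \end{array}
\]
For $w\omega_0$ and $D_1$, $D_2$, $D_3$, this gives
$\langle Y \rangle \equiv 0, 15, 10 \bmod 25$ and
$\langle Y^2 \rangle \equiv 1, 1, 3 \bmod 5$. The other three basis differentials
are obtained on multiplying by $1/w$, $u/w$ and~$u$; for them we only need
$\langle Y \rangle \bmod 5$. By~\eqref{tiny}, the following quantities lie
in~$\Z_5$ and have the indicated residues modulo~5.
\[ \renewcommand{\arraystretch}{1.2}
   \begin{array}{|c|ccc|c|} \hline
       & \frac15 \int \omega_0 & \frac15 \int u\omega_0 & \frac15 \int uw\omega_0
       & \frac1{25} \int w\omega_0 \\\hline
     D_1 & 0 & 4 & 1 & 3 \\
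     D_2 & 2 & 3 & 2 & 0 \\
     D_3 & 2 & 1 & 0 & 2 \\\hline
   \end{array}
\]
The $3 \times 3$ block has determinant $2 \bmod 5$. Hence the~$D_i$ are
independent in~$J(\Q)$, and the equations $\int_{D_i} \omega = 0$ have a unique
solution $(\alpha, \beta, \delta) \in \Z_5^3$. Modulo~5, this solution
is~$(3,2,4)$.
\end{proof}

\begin{Theorem} \label{Tpoints}
  If $\rank J(\Q) \le 3$, then $C(\Q) = \{P_0, \dots, P_9\}$, and no map
  $x \mapsto x^2 + c$ has a rational cycle of exact length~6.
\end{Theorem}

\begin{proof}
By assumption, the elements of Lemma~\ref{Ldiff} generate a subgroup of finite
index, so $\omega$ kills~$J(\Q)$. The nine points of~$C(\F_5)$ are the reductions
of $P_0, \dots, P_8$. Every $P \in C(\Q)$ therefore lies in the residue class of
one of these points~$P_i$ and satisfies $\int_{P_i}^P \omega = 0$. If
$\omega \bmod 5$ vanishes to order $m \le 2$ at the reduction of~$P_i$, this
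equation has at most $m + 1$ solutions in the class
\cite[Lemma~5.1]{McCallumPoonen}.

Now $\omega$ reduces to~$w\omega_0$, whose divisor is the sum of the fibers
$w = 0$ and $u = \infty$. This is $3P_3 + P_7$ plus the two points
$(\pm\sqrt{-3}, 0)$, which are not defined over~$\F_5$. So the class of~$P_7$
contains no rational points besides $P_7$ and~$P_9$, and for $i \neq 3, 7$ the
class of~$P_i$ contains none besides~$P_i$.

At~$P_3$ we use the local parameter~$w$. We have $1/u = w^2 + O(w^3)$ and
$u\omega_0 = (-1 + O(w))\,dw$. So $\omega = \sum a_n w^n \,dw$ with
$a_n \in \Z_5$, $a_0 = -5\beta$ and $5 \mid a_1$. For a point~$P \neq P_3$ of
this class we have $0 \neq w \in 5\Z_5$, and hence
\[ \frac1w \int_{P_3}^P \omega = \sum_{n \ge 0} \frac{a_n w^n}{n+1}
     \equiv -5\beta \not\equiv 0 \bmod 25 \,.
\]
This proves the first claim. The second follows from Lemma~\ref{Lten}.
\end{proof}


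\section{Bounding the Rank} \label{Srank}

Assume~\eqref{FE}. We use Weil's explicit formula in the form given by
Mestre~\cite[\S~I]{Mestre}. Let $F$ be an even, continuous, piecewise smooth real
function with compact support and $F(0) = 1$, and put
$\Phi(s) = \int_{-\infty}^{\infty} F(x) e^{(s-1)x} \,dx$. Then
\begin{equation} \label{EF}
  \sum_\rho \Phi(\rho)
    = \log N - 8(\gamma + \log 2\pi) + 8 I
       - 2 \sum_{q = p^m} \frac{b_q \log p}{q}\, F(\log q) \,.
\end{equation}
Here $\rho$ runs over the zeros of~$\Lambda$ with multiplicity, $\gamma$ is
Euler's constant, and
\[ I = \int_0^\infty \frac{1 - F(x)}{e^x - 1} \,dx \,. \]

\begin{Lemma} \label{Lrank}
  If \eqref{FE} holds, then $\ord_{s=1} L(J,s) \le 3$.
\end{Lemma}

\begin{proof}
Let $r$ be this order. We take $\lambda = \log 11$ and
\[ F(x) = \max\{0, 1 - |x|/\lambda\} \sech(x/2) \,. \]
By the Euler product and the functional equation, all~$\rho$ lie in the strip
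$\frac12 \le \re s \le \frac32$. On its boundary,
\[ \re \Phi(1 \pm \tfrac12 + iy)
     = \int_{-\lambda}^{\lambda} \Bigl(1 - \frac{|x|}{\lambda}\Bigr) \cos xy \,dx
     = \frac{2(1 - \cos \lambda y)}{\lambda y^2} \ge 0 \,.
\]
As $\re \Phi$ is harmonic and bounded in the strip, it is nonnegative throughout.
So $r\,\Phi(1)$ is at most the right hand side of~\eqref{EF}.

To evaluate $\Phi(1)$ and~$I$, write
$F(x) = \bigl(1 - \min\{1, x/\lambda\}\bigr) \sech(x/2)$ for $x > 0$, and use
\begin{gather*}
  \sech\frac{x}{2} = 2 \sum_{k \ge 0} (-1)^k e^{-(2k+1)x/2} \,, \qquad
  \frac{\sech(x/2)}{e^x - 1} = 2 \sum_{k \ge 0} e^{-(4k+3)x/2} \,, \\
  \int_0^\infty \sech\frac{x}{2} \,dx = \pi \,, \qquad
  \int_0^\infty \frac{1 - \sech(x/2)}{e^x - 1} \,dx = \frac{\pi}{2} - \log 4 \,, \\
  \int_0^\infty \min\{1, x/\lambda\}\, e^{-nx/2} \,dx
     = \frac{4(1 - 11^{-n/2})}{\lambda n^2} \,.
\end{gather*}
Let $S_j$ be the sum of $(1 - 11^{-n/2})/n^2$ over the positive integers
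$n \equiv j \bmod 4$. The sums of $1/n^2$ for $j = 1, 3$ are
$\frac12(\pi^2/8 \pm \mathcal{G})$, where $\mathcal{G} = 0.915965\ldots$ is
Catalan's constant. Hence $S_1 = 0.77322\ldots$ and $S_3 = 0.15581\ldots$, and
\begin{align*}
  \Phi(1) &= 2\pi - 16 (S_1 - S_3)/\lambda = 2.163\ldots \,, \\
  I &= \pi/2 - \log 4 + 8 S_3/\lambda = 0.704\ldots \,.
\end{align*}

Only the prime powers $q \le 9$ occur in~\eqref{EF}. The contribution of~$q$ is
\[ -\frac{4\, b_q \log p}{(q+1)\sqrt{q}} \Bigl(1 - \frac{\log q}{\lambda}\Bigr) \,, \]
and Lemma~\ref{Ldata} gives the following values, rounded to four places.
\[ \begin{array}{|ccccccc|} \hline
     q = 2 & 3 & 4 & 5 & 7 & 8 & 9 \\\hline
     1.8584 & 1.7184 & 0.4679 & 0.4733 & 0.4852 & -0.1157 & 0.0613 \\\hline
   \end{array}
\]
Their sum is less than~$4.95$. We also have $\log N \le \log 4p_0 < 17.29$ and
$8(\gamma + \log 2\pi) > 19.32$. Altogether,
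\[ 2.16\, r < 17.29 - 19.32 + 5.64 + 4.95 = 8.56 < 2.16 \cdot 4 \,, \]
so $r \le 3$.
\end{proof}

We arrive at the main theorem of~\cite{Stoll}.

\begin{Theorem}
  Suppose that the $L$-series of the Jacobian~$J$ of~$X_0^{\dyn}(6)$ has the
  standard analytic continuation and functional equation~\eqref{FE}, and that $J$
  satisfies the weak Birch and Swinnerton-Dyer conjecture. Then there are no
  $x, c \in \Q$ such that $x$ has exact period~6 under $x \mapsto x^2 + c$.
\end{Theorem}

\begin{proof}
By Lemma~\ref{Lrank}, $\rank J(\Q) = \ord_{s=1} L(J,s) \le 3$. Now apply
Theorem~\ref{Tpoints}.
\end{proof}


\section{What Next?}

Sections \ref{Smodel} and~\ref{Spoints} use no conjecture, so an unconditional
theorem still depends only on proving that $\rank J(\Q) \le 3$. We have made no
progress on that.

For cycles of length~7, Stoll points out that a 35-digit prime of bad reduction
puts the numerical evaluation of the $L$-series out of reach. The explicit formula
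involves only the logarithm of the conductor, and the number of coefficients it
uses is ours to choose. It may therefore be worth testing whether it bounds the
analytic rank of~$X_0^{\dyn}(7)$ below the genus~16. We have not attempted this.


\begin{thebibliography}{99}

\bibitem{Bober}
J.~W. Bober, \emph{Conditionally bounding analytic ranks of elliptic curves},
ANTS~X, Open Book Ser. \textbf{1} (2013), 135--144.

\bibitem{BLR}
S.~Bosch, W.~L\"utkebohmert and M.~Raynaud, \emph{N\'eron models},
Springer, 1990.

\bibitem{Dokchitser}
T.~Dokchitser, \emph{Computing special values of motivic $L$-functions},
Experiment. Math. \textbf{13} (2004), 137--149.

\bibitem{FPS}
E.~V. Flynn, B.~Poonen and E.~F. Schaefer, \emph{Cycles of quadratic polynomials
and rational points on a genus-2 curve}, Duke Math.~J. \textbf{90} (1997),
435--463.

\bibitem{SGA7}
A.~Grothendieck, \emph{Groupes de monodromie en g\'eom\'etrie alg\'ebrique
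(SGA~7~I)}, Lecture Notes in Math. \textbf{288}, Springer, 1972.

\bibitem{Kosunen}
P.~Kosunen, \emph{Periodic orbits of quadratic polynomials of periods six and
seven}, arXiv:2611.18231.

\bibitem{McCallumPoonen}
W.~McCallum and B.~Poonen, \emph{The method of Chabauty and Coleman},
in: Explicit methods in number theory, Panor. Synth\`eses \textbf{36} (2012),
99--117.

\bibitem{Mestre}
J.-F. Mestre, \emph{Formules explicites et minorations de conducteurs de
vari\'et\'es alg\'ebriques}, Compositio Math. \textbf{58} (1986), 209--232.

\bibitem{Morton4}
P.~Morton, \emph{Arithmetic properties of periodic points of quadratic maps,~II},
Acta Arith. \textbf{87} (1998), 89--102.

\bibitem{Panraksa}
C.~Panraksa, \emph{The minimum degree of a point of period five for a quadratic
polynomial over the rationals}, arXiv:2612.35335.

\bibitem{Poitou}
G.~Poitou, \emph{Sur les petits discriminants}, S\'eminaire Delange-Pisot-Poitou
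\textbf{18} (1976/77), exp.~6.

\bibitem{Stoll}
M.~Stoll, \emph{Rational 6-cycles under iteration of quadratic polynomials},
LMS J. Comput. Math. \textbf{11} (2008), 367--380; arXiv:0803.2836.

\end{thebibliography}

\end{document}
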